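\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\h}{\mathscr{H}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\lattice}{Lattice}
\DeclareMathOperator{\intcone}{IntCone}

\title{Hilbert Bases of Cuts in Graphs with a Dominating Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\h$ be the class of graphs whose cuts form a Hilbert basis. Goddyn, Huynh and Deshpande proved that no graph in $\h$ has a $K_6\setminus e$ minor, and asked for a characterization of $\h$. We prove that a graph with a dominating vertex is in $\h$ if and only if it has no $K_6\setminus e$ minor. This solves the Hilbert basis problem for the correlation cone of every graph.

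We obtain it from a sharper statement about the margins of binary tables on a graph $K$. If $K$ has no $K_5\setminus e$ minor, then integer margins of a nonnegative real table are also margins of a nonnegative integer table, unless the total is exactly $4$. For every other $K$ this fails at every total from $4$ on.

In the negative direction, the characterization is false once the dominating vertex may miss a single vertex, and $\h$ itself is not defined by any finite list of forbidden induced minors.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X\subseteq\mathbb R^d$, write $\cone(X)$, $\lattice(X)$ and $\intcone(X)$ for the sets of linear combinations of $X$ with coefficients in $\mathbb R_{\ge0}$, $\mathbb Z$ and $\mathbb Z_{\ge 0}$, respectively.

\begin{definition}
We call $X$ a \emph{Hilbert basis} if $\cone(X)\cap\lattice(X)=\intcone(X)$.
\end{definition}

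Graphs in this paper are finite and simple. We identify the cut $\delta(S)$ of a graph with its incidence vector, and let $\h$ be the class of graphs whose cuts form a Hilbert basis. A vector $d$ of edge lengths lies in the cone of the cuts when the vertices can be placed in an $\ell_1$-space so that the edges have these lengths. It is a sum of cuts when there are finite sets $A_v$ with $|A_u\triangle A_v|=d_{uv}$ for each edge $uv$. As Laso\'n and Micha\l ek~\cite{LM} observed, $\h$ is also the class of graphs whose cut polytope is very ample.

For circuits in place of cuts, the Petersen graph is the only excluded minor~\cite{AGZ}. For cuts, only separate necessary and sufficient conditions have been available. Graphs with no $K_5$ minor are in $\h$~\cite{FG}, and so are some small graphs and certain sums~\cite{Deza,Laurent,GHD}. Goddyn, Huynh and Deshpande~\cite{GHD} showed that graphs with a $K_6\setminus e$ minor are not in $\h$. They also showed that $\h$ is not minor-closed, and posed the problem of characterizing it.

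We solve this problem for graphs with a \emph{dominating vertex}, that is, a vertex adjacent to all the others.

\begin{theorem}\label{main}
A graph with a dominating vertex is in $\h$ if and only if it has no $K_6\setminus e$ minor.
\end{theorem}

These graphs carry the second classical form of the problem, in which distances are replaced by intersection sizes (see~\cite{DL}). Let $K$ be any graph, and let integers $N$, $p_v$ ($v\in V(K)$) and $p_{uv}$ ($uv\in E(K)$) be given. We ask for subsets $A_v$ of an $N$-element set with
\[
|A_v|=p_v,\qquad |A_u\cap A_v|=p_{uv}.
\]
The data form a \emph{hole of degree $N$} if this is impossible, although it is possible for subsets of a measure space of total mass $N$. In statistical terms, a hole is a list of integer margins of a nonnegative real table that no contingency table has. Sullivant~\cite{Sullivant} proved that $K$ has no holes exactly when it has no $K_4$ minor, and computation shows that $K_4$ has a single hole~\cite[Proposition 49]{RS1}. We deduce Theorem~\ref{main} from the following result.

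\begin{theorem}\label{holes}
Let $K$ be a graph with a $K_4$ minor.
\begin{enumerate}
\item If $K$ has no $K_5\setminus e$ minor, then $K$ has a hole, and all its holes have degree $4$.
\item If $K$ has a $K_5\setminus e$ minor, then $K$ has a hole of every degree $N\ge4$.
\end{enumerate}
\end{theorem}

Thus $K$ has finitely many holes if and only if it has no $K_5\setminus e$ minor. Theorem~\ref{main} also puts every bicycle wheel (a cycle joined to both ends of an edge) in $\h$. To our knowledge, this is the first infinite family of $4$-connected nonplanar graphs known to be in $\h$.

We do not characterize all of $\h$, but we prove two results that restrict the form of a general answer. First, $K_{2,2,3}$ is not in $\h$, although it is $4$-connected, has no $K_6\setminus e$ minor, and has a vertex with only one non-neighbour. Second, no finite list of forbidden induced minors defines $\h$. None of our arguments uses a computer.

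\section{Previous Results}

We first collect what we need about $\h$. A \emph{clique sum} of two graphs is their union along a common clique. Their \emph{$2$-sum} is their union along a common edge, with that edge deleted. A \emph{cap} on two vertices $u,v$ consists of a $K_4$ on new vertices $1,2,3,4$ and the edges $u1,u2,v3,v4$. Adding $uv$ to a cap gives the graph $K_5^\perp$.

\begin{lemma}[see \cite{GHD}]\label{lattice}
An integer vector is in the lattice of the cuts if and only if its odd entries form a cut.
\end{lemma}

\begin{lemma}[\cite{Laurent}]\label{cliquesum}
The graph $K_5^\perp$ is in $\h$, and $\h$ is closed under clique sums along at most three vertices.
\end{lemma}

\begin{lemma}[{\cite[Section 4]{GHD}}]\label{twosum}
Every graph with no $K_5^\perp$ minor is in $\h$. Moreover, let $G_1$ and $G_2$ be $2$-connected graphs sharing an edge $e$. If $G_1$ is a minor of $K_5$ and $G_2,\,G_2\setminus e\in\h$, then their $2$-sum along $e$ is in $\h$.
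\end{lemma}

We also use a structure theorem of Wagner (see also~\cite{DingLiu}).

\begin{lemma}[\cite{Wagner}]\label{wagner}
The $3$-connected graphs with no $K_5\setminus e$ minor are the wheels, the triangular prism and $K_{3,3}$.
\end{lemma}

Next we fix the language for holes. Every function on $\{0,1\}^V$ is a unique multilinear polynomial, and it is integer-valued exactly when its coefficients are integers. For $K=(V,E)$, let $P(K)$ be the span of $1$, $x_v$ ($v\in V$) and $x_ux_v$ ($uv\in E$). A \emph{margin} is a linear functional $p$ on $P(K)$. It is \emph{integer} if its values on these monomials are integers, and its \emph{degree} is $p(1)$.

A \emph{table} is a function $m:\{0,1\}^V\to\mathbb R_{\ge0}$. It \emph{realizes} $p$ if $p(f)=\sum_x m(x)f(x)$ for all $f\in P(K)$. We often view an integer table as a $0/1$ matrix in which the row $x$ occurs $m(x)$ times. A hole is then a realizable integer margin that no integer table realizes. We use the same terms for other spaces spanned by monomials.

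By Farkas' lemma, $p$ is realizable if and only if $p(f)\ge0$ for all nonnegative $f\in P(K)$. Two tables that induce the same table on their common variables can be \emph{glued} into one, which may be taken integer if both are.

Let $\nabla K$ be $K$ with a dominating vertex $a$ added. The covariance map $d_{av}=p_v$, $d_{uv}=p_u+p_v-2p_{uv}$ is a linear bijection that takes the vectors $(x_v,x_ux_v)$ to the cuts of $\nabla K$. These vectors generate the lattice $\mathbb Z^{V\cup E}$. This gives the following standard fact (see~\cite{DL}).

\begin{lemma}\label{covariance}
We have $\nabla K\in\h$ if and only if every integer vector $(p_v,p_{uv})$ that is realized by a table of some degree is realized by an integer table of some degree.
\end{lemma}

The \emph{atoms} of an edge $uv$ are the four products of $x_u$ or $1-x_u$ with $x_v$ or $1-x_v$. Let $C$ be a cycle and let $F\subseteq E(C)$ have odd size. For $e=uv\in E(C)$, let $\nu^F_e$ be the indicator of $x_u=x_v$ if $e\in F$, and of $x_u\ne x_v$ otherwise. The sum of these indicators is always odd, so
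\[
\gamma_F:=\tfrac12\Big(\sum_{e\in E(C)}\nu^F_e-1\Big)
\]
is nonnegative and integer-valued.

\begin{lemma}[\cite{BM,Padberg,Sullivant}]\label{cycle}
For a cycle $C$, every nonnegative function in $P(C)$ is a nonnegative combination of atoms and functions $\gamma_F$, and $C$ has no holes.
\end{lemma}

\section{Negative Results}

We start with the existence of holes. Under the covariance map, the third example below is the vector used in~\cite{GHD} for $K_6\setminus e$, and the second is the classical example for $K_6$ (see~\cite{DL}).

\begin{theorem}\label{existence}
If $K$ has a $K_4$ minor, then it has a hole of degree $4$. If $K$ has a $K_5\setminus e$ minor, then there is one vector $(p_v,p_{uv})$ that gives a hole of every degree $N\ge4$.
\end{theorem}

\begin{proof}
On $K_4$, take $N=4$, $p_v=2$ and $p_{uv}=1$. The constant table $\frac14$ realizes this. However, any four $2$-subsets of a $4$-set include two that are equal or disjoint.

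On $K_5$, add to these data a fifth set of size $4$ that meets each of the others in $2$ elements. It must contain them, so we have a hole for every $N\ge4$.

On $K_5\setminus e$, with vertices $1,2,3,y,z$ and $e=yz$, take
\[
p_i=2,\quad p_{ij}=1,\quad p_y=3,\quad p_{iy}=2,\quad p_z=2,\quad p_{iz}=1\qquad(i,j\in\{1,2,3\}).
\]
In an integer solution, $A_1,A_2,A_3$ are the three $2$-subsets of $A_y$. Then $2|A_z\cap A_y|=3$, which is absurd. A fractional solution exists for $N\ge4$: let $A_z$ contain half of each point of $A_y$ and half of one further point.

Finally, take a model of the minor in $K$. In the case of $K_5\setminus e$, use the example on $K_5$ if the branch sets of $y$ and $z$ are adjacent. Give each vertex the fractional set belonging to its branch set, and give all other vertices the empty set. This defines an integer margin of $K$. In an integer solution the sets are constant on each branch set, since $p_u=p_v=p_{uv}$ along its edges. So there is no integer solution.
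\end{proof}

The next example shows that Theorem~\ref{main} needs its hypothesis in full.

\begin{theorem}\label{k223}
The graph $K_{2,2,3}$ has no $K_6\setminus e$ minor, and $K_{2,2,3}\notin\h$.
\end{theorem}

\begin{proof}
The graph has seven vertices and $16$ edges, and each edge lies in at least two triangles. So its minors on six vertices have at most $13$ edges, while $K_6\setminus e$ has $14$.

Let the parts be $\{1,3\}$, $\{2,4\}$ and $\{s,t,z\}$. Put $d_{s1}=d_{t2}=3$, give the other edges at $s$ and $t$ length $1$, and give all remaining edges length $2$. The odd entries form $\delta(\{s,t\})$, so $d$ is in the lattice. The sets
\[
A_t=\emptyset,\quad A_1=\{i\},\quad A_3=\{j\},\quad A_4=\{k\},\quad A_s=\{j,k\},\quad A_2=\{i,j,k\}
\]
realize the lengths away from $z$. Placing $z$ at the centre of a $4$-cube with coordinates $i,j,k$ and one more shows that $d$ is in the cone.

Suppose that finite sets realize $d$. We may assume $A_t=\emptyset$. Then $A_1=\{i\}$, $A_3=\{j\}$ and $A_4=\{k\}$ for some $i,j,k$ with $j\ne k$. The lengths of $s3$, $s4$ and $s1$ force $A_s=\{j,k\}$ and $i\notin A_s$. The lengths of $t2$, $s2$ and $12$ then force $A_2=\{i,j,k\}$. As $A_z$ is equidistant from $A_1,A_3,A_4$, it contains all or none of $i,j,k$. In both cases its distance from $A_2$ differs from its distance from $A_1$, a contradiction.
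\end{proof}

An \emph{induced minor} is obtained by deleting vertices and contracting edges. Let $L_n$ have vertices $u_i,v_i$ for $0\le i\le n$ and $w_i$ for $1\le i\le n$, together with a cap on $u_0,v_0$ and a cap on $u_n,v_n$. For $1\le i\le n$, the $i$th \emph{link} of $L_n$ consists of all edges on $\{u_{i-1},v_{i-1},u_i,v_i,w_i\}$ other than $u_{i-1}v_{i-1}$ and $u_iv_i$. The graph $L_0$ is the graph $H_{10}^-$ of~\cite{GHD}, and we use the same idea for the lengths on the caps.

\begin{theorem}\label{infinite}
We have $L_n\notin\h$, but every induced minor of $L_n$ with at most $2n+1$ vertices is in $\h$. Consequently, no finite list of forbidden induced minors defines $\h$.
\end{theorem}

\begin{proof}
On a cap, put $d_{12}=d_{34}=2$ and $d_{u1}=d_{u2}=\alpha$, and give the other edges length $1$. Use $\alpha=3$ on $u_0,v_0$ and $\alpha=1$ on $u_n,v_n$. On a link with vertices $(u,v,u',v',w)=(u_{i-1},v_{i-1},u_i,v_i,w_i)$, put
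\[
d_{uu'}=3,\qquad d_{vu'}=d_{uv'}=d_{uw}=d_{v'w}=2,\qquad d_{vv'}=d_{vw}=d_{u'w}=1.
\]
The odd edges are $\delta(\{1,2,v\})$ on a cap and $\delta(\{v,u'\})$ on a link. These cuts separate every pair $u_i,v_i$, so they fit together and $d$ is in the lattice. Omitting braces, the lengths on the first cap, the second cap and a link are respectively
\begin{gather*}
2\delta(u)+\tfrac12\big(\delta(13)+\delta(14)+\delta(23)+\delta(24)\big),\\
\tfrac12\big(\delta(13u)+\delta(14u)+\delta(23u)+\delta(24u)\big),\\
\delta(u)+\tfrac12\big(\delta(u')+\delta(u'v')+\delta(u'w)+\delta(uv')+\delta(vv')\big).
\end{gather*}
Each of these separates each of its pairs $u_i,v_i$ with total weight $2$. So they can be glued, and $d$ is in the cone.

Suppose that finite sets realize $d$, and let $\lambda_i=|A_{u_i}\triangle A_{v_i}|$. In a cap, $A_1$ and $A_2$ are the only two sets at distance $1$ from both $A_3$ and $A_4$, so $A_v$ is one of them. Hence $\lambda_0=3$ and $\lambda_n=1$. On the $i$th link, apply the pentagonal inequality $\sum_{\{y,z\}} b_yb_z|A_y\triangle A_z|\le0$ (see~\cite{DL}), with $b=1$ on $u,v,u'$ and $b=-1$ on $v',w$. It reads $\lambda_{i-1}\le\lambda_i$. This is a contradiction, so $L_n\notin\h$.

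Let $Y_k$ consist of the first cap, the first $k$ links and the edge $u_kv_k$.

\begin{claim}
Every minor of $Y_k$ is in $\h$.
\end{claim}

For $Y_0=K_5^\perp$, use Lemmas~\ref{cliquesum} and~\ref{twosum}. For $k\ge1$, Lemma~\ref{cliquesum} lets us assume that the minor is $2$-connected. As $Y_k$ is a $2$-sum of $Y_{k-1}$ and $K_5$, the minor is a minor of one of these, or a clique sum or $2$-sum of $2$-connected minors of the two. The claim follows by induction from the same lemmas.

Now let $M$ be an induced minor of $L_n$ with at most $2n+1$ vertices. Among the vertices $u_i,v_i$, one is deleted or two lie in the same branch set. If $u_i$, say, shares a branch set with $u_j$ or $v_j$ for some $j>i$, then this branch set contains $u_{i+1}$ or $v_{i+1}$, and both are adjacent to $v_i$. So in every case there is an $i$ for which the image of $\{u_i,v_i\}$ in $M$ is a clique, possibly empty. Then $M$ is a clique sum of a minor of $Y_i$ and a minor of $Y_{n-i}$, and $M\in\h$.
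\end{proof}

\section{Positive Results}

In this section we show that a graph with no $K_5\setminus e$ minor has no hole of degree other than $4$. The main step is a bound on the coefficients of its facets. Such a bound lets us assign an integer value to a missing edge, an idea that also underlies the deletion and sum arguments of~\cite{Laurent,Ohsugi,Sullivant,GHD}.

\begin{definition}
A \emph{facet polynomial} of $K$ is a function spanning an extreme ray of the cone of nonnegative functions in $P(K)$. A polynomial in $P(K)$ is \emph{unit} if its coefficients are integers and each $x_ux_v$ has coefficient $0$, $1$ or $-1$.
\end{definition}

The \emph{hidden part} $\pi(g)$ of a polynomial $g$ is the vector of its coefficients on the monomials outside $P(K)$.

\begin{lemma}\label{circuit}
Let a facet polynomial $f$ be a positive combination of nonzero nonnegative functions $f_1,\dots,f_k$. If $\sum\mu_i\pi(f_i)=0$, where the $\mu_i\ge0$ are not all zero, then $\sum \mu_if_i$ is a positive multiple of $f$.
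\end{lemma}

\begin{proof}
For small $\varepsilon>0$, both $\varepsilon\sum\mu_if_i$ and $f-\varepsilon\sum\mu_if_i$ are nonnegative and lie in $P(K)$.
\end{proof}

We always apply this to a \emph{minimal dependency}, meaning that $\mu$ has minimal support. If $h$ hidden monomials occur, a minimal dependency has at most $h+1$ terms.

Our first task is to understand a vertex $w$ of degree three. Let $T$ be its set of neighbours, with variables $x_1,x_2,x_3$, and let $S$ be the star formed by the edges at $w$. We call the vertices, edges and facets of the cube $\{0,1\}^T$ \emph{cells}, \emph{segments} and \emph{sides}. For a cell or segment $X$, let $\varphi_X$ be $1$ minus the Hamming distance to $X$. This function is affine, and its positive part $\varphi_X^+$ is the indicator $1_X$. A \emph{star term} is one of the nonnegative functions
\[
1_X-\ell\,\varphi_X,\qquad \ell\in\{x_w,\,1-x_w\}.
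\]
Its coefficient on $x_wx_i$ is $\pm1$ if $x_i$ is constant on $X$, and $0$ otherwise.

\begin{lemma}\label{star}
Let $\varphi$ be an affine function of $x_1,x_2,x_3$. There are a cell $s$ and an $\ell\in\{x_w,1-x_w\}$ such that $\varphi^+-x_w\varphi$ is a nonnegative combination of nonnegative functions in $P(S)$ and star terms $1_X-\ell\varphi_X$ with $s\in X$.
\end{lemma}

\begin{proof}
Put $\sigma_0=-1$ and $\sigma_i=2x_i-1$, and write $\varphi=\sum_{i=0}^3a_i\sigma_i$. Complementing $x_w$ replaces $\varphi$ by $-\varphi$. So, after complementing variables, we may assume that all $a_i\ge0$. Rename the terms so that $\varphi=aA+bB+cC+dD$ with $a\ge b\ge c\ge d\ge0$, and put $\Sigma=A+B+C+D$. If $a\ge b+c+d$, write
\[
\varphi=(a-b-c-d)A+b(A+B)+c(A+C)+d(A+D).
\]
If $b+c-d\le a\le b+c+d$, put $\lambda=\frac12(b+c+d-a)$ and write
\[
\varphi=\lambda\Sigma+(b-\lambda)(A+B)+(c-\lambda)(A+C)+(d-\lambda)(A+D).
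\]
If $a\le b+c-d$, write
\[
\varphi=d\Sigma+\tfrac{a+b-c-d}2(A+B)+\tfrac{a-b+c-d}2(A+C)+\tfrac{b+c-a-d}2(B+C).
\]
In each case the coefficients are nonnegative, and no two summands take opposite signs at any point. So the map $\psi\mapsto\psi^+-x_w\psi$ is additive over the summands.

Let $s=(1,1,1)$. Then $\Sigma=2\varphi_s$, and $\sigma_i+\sigma_j=2\varphi_X$ for a segment $X$ through $s$ whenever $i,j\ge1$. Every other summand $\psi$ depends on at most one variable, so $\psi^+-x_w\psi\in P(S)$.
\end{proof}

Part (b) of the next lemma is a form of the description of the holes of this four-variable model by Rauh and Sullivant~\cite{RS2}.

\begin{lemma}\label{extend}
Let $p$ be a realizable integer margin of $S$, and let $m$ be a table on $T$ that agrees with $p$ on affine functions. Say that $m$ \emph{extends} if it is induced by a table on $T\cup\{w\}$ that realizes $p$.
\begin{enumerate}
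\item[(a)] The table $m$ extends if and only if $m(X)\ge p(\ell\varphi_X)$ for all star terms.
\item[(b)] Suppose that $m$ is integer and extends, but not to an integer table. Then the support of $m$ consists of the four cells of one parity.
\item[(c)] In the situation of (b), take two rows of $m$ in different cells, and exchange their entries in one coordinate where they differ. The new table extends to an integer table.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonnegative function $g(x_1,x_2,x_3)-x_w\varphi$ is the sum of $\varphi^+-x_w\varphi$ and a nonnegative function of $x_1,x_2,x_3$. So (a) follows from Lemma~\ref{star} and Farkas' lemma.

An extension is given by the masses $\theta_s\in[0,m(s)]$ on which $x_w=1$, subject to a prescribed integer value of $\sum_s\theta_s(1,s)\in\mathbb R^4$. Take a vertex $\theta$ of this polytope. The cells with $0<\theta_s<m(s)$ are affinely independent. Four independent vectors $(1,s)$ have determinant $\pm1$ unless the four cells have the same parity. In that case the determinant is $\pm2$, and half their sum is an integer vector. As $\theta$ is not integer, we have $\theta_s\in\frac12+\mathbb Z$ on the four cells of one parity, and $\theta_s\in\mathbb Z$ on the others.

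For a cell $s'$ of the other parity, $(1,s')$ is a combination of those four vectors with coefficients $\pm\frac12$. If $m(s')\ge1$, we could change $\theta_{s'}$ by $1$ or $-1$ and round the four fractional values, obtaining an integer extension. This proves (b).

For (c), note that $\frac12\le\theta_s\le m(s)-\frac12$ on the support. So we can represent $\theta$ by giving $x_w$ a value in $[0,1]$ on each row, with value $\frac12$ on the two chosen rows. The exchange then changes no margin of $S$, and the new table extends. Its support contains cells of both parities, so by (b) it has an integer extension.
\end{proof}

We turn to wheels. Let $C$ be a cycle and $F\subseteq E(C)$ odd. The two atoms of $e$ whose sum is $\nu^F_e$ are \emph{$F$-bad}, and the other two are \emph{$F$-good}. Put $\eta^F_e=1$ for $e\in F$ and $\eta^F_e=-1$ otherwise. For $e=uv$, the coefficient of $x_ux_v$ is $\eta^F_e$ in $\gamma_F$ and in the bad atoms, and $-\eta^F_e$ in the good atoms. For distinct odd sets $F,F'$ we have
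\begin{equation}\label{two}
\gamma_F+\gamma_{F'}=\sum_{e\notin F\triangle F'}\nu^F_e+\big(\tfrac12|F\triangle F'|-1\big),
\end{equation}
which is a sum of atoms. Also, $\gamma_F+\kappa$ is a sum of atoms for every $F$-good atom $\kappa$. Indeed, after complementing variables we may assume that $C=12\cdots n$, $F=\{1n\}$ and $\kappa=x_1(1-x_n)$, and then
\begin{equation}\label{good}
\gamma_F+\kappa=\sum_{i<n}x_i(1-x_{i+1}).
\end{equation}

Let $W$ be a wheel with hub $b$ and rim $C$. Put $\ell_1=x_b$ and $\ell_0=1-x_b$. For $D\subseteq E(C)$, let $P_D(W)$ be spanned by $P(W)$ and the monomials $x_bx_ux_v$ with $uv\in D$.

\begin{lemma}\label{wheel}
Let $|D|\le1$. The cone of nonnegative functions in $P_D(W)$ is generated by the following integer polynomials:
\begin{enumerate}
\item[(W1)] the atoms of edges of $W$, the functions $\gamma_F$ of the triangles through $b$, and the products $\ell_c\kappa$, where $c\in\{0,1\}$ and $\kappa$ is an atom of an edge in $D$;
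\item[(W2)] the functions $\gamma_F$ of $C$;
\item[(W3)] $\ell_c\gamma_F+\ell_{1-c}\sum_{e\in E(C)\setminus D}\kappa_e$, where $c\in\{0,1\}$, $F\subseteq E(C)$ is odd, and each $\kappa_e$ is an $F$-bad atom of $e$.
\end{enumerate}
If $D=\emptyset$, these are all unit, and in (W3) an odd number of spokes have nonzero coefficient.
\end{lemma}

\begin{proof}
The listed functions are nonnegative and lie in $P_D(W)$. Let $f\in P_D(W)$ be nonnegative. Applying Lemma~\ref{cycle} for each value of $x_b$, we write $f$ as a nonnegative combination of functions $\ell_c\gamma_F$ and $\ell_c\kappa$, with $\kappa$ an atom of a rim edge. Choose such a combination with least total weight on the $\ell_c\gamma_F$.

By \eqref{two}, for each $c$ at most one function $\ell_c\gamma_{F_c}$ occurs, say with weight $\lambda_c$. By \eqref{good}, if $\lambda_c>0$ then no $\ell_c\kappa$ with $\kappa$ an $F_c$-good atom occurs.

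Suppose that $\lambda_0,\lambda_1>0$. If some $e=uv\notin D$ were in $F_0\triangle F_1$, then every term containing $x_bx_ux_v$ would contain it with the sign $\eta^{F_1}_e$, and this monomial could not cancel. So $F_0\triangle F_1\subseteq D$. As this set has even size, $F_0=F_1$. Subtracting a multiple of (W2), we may assume that just one function $\ell_c\gamma_F$ remains, with weight $\lambda\ge0$.

For $e\notin D$, only the terms $\ell_{1-c}\kappa$ with $\kappa$ an $F$-bad atom of $e$ can cancel the cubic monomial of $\ell_c\gamma_F$ on $e$. Their total weight is therefore at least $\lambda$. So we can subtract functions (W3) of total weight $\lambda$, leaving only terms $\ell_c\kappa$. For each $e\notin D$, these can be paired so that the cubic monomial cancels. Each pair is the indicator of two adjacent or two antipodal cells of a cube, so it is an atom or a function $\gamma_F$ of a triangle. This proves the first statement.

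For the second, put $\sigma_v=2x_v-1$. Then $\gamma_F$ is a constant plus $\frac14\sum_{uv}\eta^F_{uv}\sigma_u\sigma_v$. For $e=uv$ we have $\kappa_e=\frac14(1+a_{e,u}\sigma_u)(1+a_{e,v}\sigma_v)$, where the signs satisfy $a_{e,u}a_{e,v}=\eta^F_e$. Hence (W3) equals
\begin{equation}\label{expand}
\gamma_F+\ell_{1-c}\Big(\text{const}+\tfrac14\sum_{v}h_v\sigma_v-\tfrac14\sum_{uv\in D}\eta^F_{uv}\sigma_u\sigma_v\Big),
\end{equation}
where $h_v$ is the sum of $a_{e,v}$ over the rim edges $e\notin D$ at $v$.

Let $D=\emptyset$. The rim coefficients are $\pm1$, and the spoke $bv$ has coefficient $\pm h_v/2\in\{0,\pm1\}$. The product of all the signs $a_{e,v}$ is $\prod_e\eta^F_e=(-1)^{|C|-1}$. So the number of $v$ with $h_v=0$ has the parity of $|C|-1$, as required.
\end{proof}

For $D=\emptyset$, Lemma~\ref{wheel} is a complete linear description of the Boolean quadric polytope of a wheel. The family (W3) contains the bicycle odd wheel inequalities of Barahona and Mahjoub~\cite{BM}.

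For the prism $K$ and any vertex $w$ of it, we use the following notation. The triangles are $wrt$ and $buv$, and the other edges are $wb$, $ru$ and $tv$. Thus $T=\{b,r,t\}$. Adding $br$ and $bt$ to $K-w$ gives a wheel $W$ with hub $b$ and rim $ruvt$. We take $D=\{rt\}$. The hidden monomials are $x_bx_r$, $x_bx_t$ and $x_bx_rx_t$. An \emph{arc} is a vector $\mathbf e_j-\mathbf e_i\in\mathbb Z^4$ with $i\ne j$; its \emph{tail} is $i$ and its \emph{head} is $j$.

\begin{lemma}\label{arcs}
The lattice $\mathbb Z^3$ of hidden parts can be identified with the sum-zero sublattice of $\mathbb Z^4$ so that the following hold. The hidden part of each star term at $w$, and of each function in Lemma~\ref{wheel}, is zero or an arc. If a segment $X$ contains a cell $s$ and $\pi(1_X)\neq0$, then $\pi(1_X)$ and $\pi(1_s)$ have the same head or the same tail.
\end{lemma}

\begin{proof}
Let $\kappa_1,\dots,\kappa_4$ be the atoms of $rt$ at $(x_r,x_t)=00,01,11,10$, and put $c_i=\pi(x_b\kappa_i)$. These vectors generate $\mathbb Z^3$ and sum to zero. Identify $c_i$ with $\mathbf e_{i+1}-\mathbf e_i$, with indices modulo $4$. The vectors $\pm\pi(x_bx_r)$ and $\pm\pi(x_bx_t)$ are the four sums $c_i+c_{i+1}$, which are arcs.

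A cell has hidden part $\pm c_i$. A segment through it has hidden part zero or $\pm(c_i+c_{i\pm1})$, with the same leading sign. This proves the assertions about star terms and segments, and the cases (W1) and (W2) are immediate.

In \eqref{expand} we have $h_r,h_t\in\{\pm1\}$. So $\frac14(h_r\sigma_r+h_t\sigma_t-\eta^F_{rt}\sigma_r\sigma_t)$ is a constant plus or minus an atom of $rt$. Thus (W3) has hidden part $\pm c_i$.
\end{proof}

We are ready to bound the coefficients. For $K_{3,3}$ the bound can also be read from the computer enumerations in~\cite{CG,Sliwa}.

\begin{theorem}\label{unit}
If $K$ has no $K_5\setminus e$ minor, then every facet polynomial of $K$ is a positive multiple of a unit polynomial.
\end{theorem}

\begin{proof}
We use induction on $|V(K)|$. Let $f$ be a facet polynomial. It remains one if we delete an edge with coefficient zero, so we may assume that $f$ has \emph{full support}: every edge has a nonzero coefficient. The result is trivial for $K_1$ and $K_2$, and holds for $K_3$ by Lemma~\ref{cycle}.

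Suppose that $K$ has a vertex cut of size at most two, and take a smallest one, $Z$. Let $K'$ and $K''$ be the two parts of a separation along $Z$, each with $Z$ made into a clique. They are minors of $K$ with fewer vertices. Write $f=g'+g''$ with $g'\in P(K')$ and $g''\in P(K'')$. Let $h$ be the minimum of $g'$ over the variables outside $Z$. Then $f=(g'-h)+(g''+h)$ is a sum of nonnegative functions in $P(K')$ and $P(K'')$. By induction, $f$ is a positive combination of unit facet polynomials of $K'$ and $K''$.

There is at most one hidden monomial. By Lemma~\ref{circuit}, $f$ is a multiple of one of these polynomials, or of the sum of two whose hidden coefficients are $1$ and $-1$. In the second case, full support forces them to come from different parts, so their sum is unit.

We may now assume that $K$ is $3$-connected. Wheels are covered by Lemma~\ref{wheel}, so by Lemma~\ref{wagner} two graphs remain.

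\medskip
\emph{The prism.} Fix a vertex $w$, and let $-x_w\varphi$ be the part of $f$ containing $x_w$. Then $f$ is the sum of $\varphi^+-x_w\varphi$ and $\min_{x_w}f$, and the latter lies in $P_D(W)$. Decompose these two functions by Lemmas~\ref{star} and~\ref{wheel}, and take a minimal dependency. No single term has full support. So, by Lemma~\ref{arcs}, the dependency is a directed cycle with equal coefficients. The sum $f^*$ of its terms is an integer polynomial and a positive multiple of $f$.

Suppose that the cycle does not use the star term of the cell $s$ given by Lemma~\ref{star}. As $wr$ and $wt$ have nonzero coefficients, it uses the star terms of the two segments through $s$ that fix $\{b,r\}$ and $\{b,t\}$. The other terms then sum to a nonnegative function in $P(W)$. Decompose this function by Lemma~\ref{wheel} with $D=\emptyset$, and take a minimal dependency again. There are now two hidden monomials, so at most three terms are used. Full support requires both star terms, and hence exactly one function from Lemma~\ref{wheel}. That function has nonzero coefficients on $br$ and $bt$, to cancel the hidden parts, and on $bu$ and $bv$, by full support. But no function in Lemma~\ref{wheel} involves exactly four spokes.

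So the cycle uses the star term of $s$. Distinct arcs of a directed cycle have distinct heads and distinct tails, so by Lemma~\ref{arcs} it uses no other star term. Thus $f^*$ has coefficients $\pm1$ on the three edges at $w$. This holds for every $w$, and adjacent vertices must give the same multiple $f^*$. Hence $f^*$ is unit.

\medskip
\emph{The graph $K_{3,3}$.} Let the colour classes be $T$ and $\{w_1,w_2,w_3\}$. Apply Lemma~\ref{star} at each $w_j$, and write the minimum of $f$ over the $x_{w_j}$ as a nonnegative combination of cell indicators. There are four hidden monomials, and no single term has full support. So a minimal dependency gives at most five cells and segments $X_i$ such that a positive combination of their indicators is affine. Each segment comes from a star term, and the sets coming from any one $w_j$ have a common cell.

Call a segment \emph{available} if it is one of the $X_i$, or the union of two cells among the $X_i$. Suppose that two available segments partition a side. By minimality, the $X_i$ partition this side and have equal coefficients. Then each $w_j$ contributes at most one term, and the sum of the terms is unit.

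Suppose instead that no two available segments partition a side. The indicator of a segment has just one quadratic monomial, and now parallel available segments have the same sign on it. The cubic monomial cancels, so the even cells and the odd cells have the same total weight. Move weight from pairs of adjacent cells to their union for as long as possible. Some cells must keep positive weight, since the quadratic monomials of the segments cannot cancel each other. Those cells form an antipodal pair $s,\bar s$ of equal weight.

The function $1_s+1_{\bar s}$ has coefficient $\pm1$ on all three quadratic monomials. So in each direction there is an available segment of the opposite sign. Such a segment agrees with $s$ in exactly one of its two fixed coordinates. Hence these three segments avoid $s$ and $\bar s$, and they have no common cell. Together with $s$ and $\bar s$ they give a dependency, which must use all the $X_i$. If one of them were not itself an $X_i$, there would be at least six sets $X_i$. So the $X_i$ are $s$, $\bar s$ and these three segments.

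A vertex $w_j$ that contributes one of the segments contributes neither $s$ nor $\bar s$. By full support it contributes at least two segments. Thus a single $w_j$ contributes all three, which is impossible as they have no common cell.
\end{proof}

It remains to construct integer tables. An edge $uv$ is \emph{rigid} for a margin $p$ if $p(x_u+x_v-2x_ux_v)$ is $0$ or $p(1)$. Every table realizing $p$ is then supported on $x_v=x_u$ or on $x_v=1-x_u$. The next lemma is the source of the exceptional degree.

\begin{lemma}\label{round}
Let $W$ be a wheel with rim $C$, and let $D\subseteq E(C)$ satisfy $|C|\ge|D|+3$. Let $p$ be a realizable integer margin on $P_D(W)$ of degree $N\ne4$, for which no rim edge outside $D$ is rigid. Then an integer table realizes $p$.
\end{lemma}

\begin{proof}
For each rim edge $e=uv\notin D$, let $z_e$ be an unknown value for $x_bx_ux_v$. A choice of $z$ determines two margins $p_c(g):=p(\ell_cg)$ of $C$, for $c=0,1$. Let $R$ be the nonempty polytope of those $z$ for which $p_0$ and $p_1$ are nonnegative on all atoms and all $\gamma_F$. An integer point of $R$ gives the required table by Lemma~\ref{cycle}. So assume that there is none, and let $z$ be a vertex of $R$.

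Call $e$ \emph{fractional} if $z_e\notin\mathbb Z$. Both $p_0$ and $p_1$ are positive on all atoms of a fractional edge, so both have positive degree. If $p_c(\gamma_F)=p_c(\gamma_{F'})=0$ with $F\ne F'$, then \eqref{two} gives
\begin{equation}\label{tight}
|F\triangle F'|=2,\qquad p_c(\nu^F_e)=0\quad\text{for all }e\notin F\triangle F'.
\end{equation}
So all fractional edges lie in $F\triangle F'$, and the two constraints have opposite coefficients on them. The tight constraints therefore have rank at most two on the fractional coordinates. All their coefficients there are $\pm1$. It follows that there are exactly two fractional edges $e_1,e_2$, and that $z_{e_1},z_{e_2}\in\frac12+\mathbb Z$. In particular, all values $p_c(\gamma_F)$ are integers.

Consider the four ways of rounding $z_{e_1}$ and $z_{e_2}$. Each keeps the atoms nonnegative and changes each $p_c(\gamma_F)$ by at most $1$. Only a tight constraint can become violated, and each tight constraint is violated by exactly one rounding. All four roundings leave $R$. Hence, for each $c$, there are two tight constraints, belonging to odd sets $F_c$ and $F_c\triangle\{e_1,e_2\}$. By \eqref{tight}, $p_c(\nu_e^{F_c})=0$ for all $e\ne e_1,e_2$.

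Choose a rim edge $e_3\notin D\cup\{e_1,e_2\}$. As it is not rigid,
\begin{equation}\label{opposite}
\eta^{F_0}_{e_3}+\eta^{F_1}_{e_3}=0.
\end{equation}
Deleting $e_1$ and $e_2$ from $C$ leaves two paths $A$ and $B$, with $e_3$ in $A$. In a table realizing $p_c$, each variable on $A$ is a copy or the complement of a single variable $x$, according to a rule determined by $F_c$. The same holds for $B$ and a variable $y$. Let $M_c$ be the $2\times2$ table of $(x,y)$. Up to complementing variables, it is the table on both $e_1$ and $e_2$. Its entries lie in $\frac12+\mathbb Z$, so $p_c(1)\ge2$.

A rounding changes these two copies of $M_c$ into $M_c+\delta_1J$ and $M_c+\delta_2J$, where
\[
J=\tfrac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
\]
and the signs $\delta_1,\delta_2$ depend on $c$. For each $c$, exactly two roundings have $\delta_1=\delta_2$. For these, the rounded $p_c$ is realized by $M_c+\delta_1J$ with the same copying rule. As no rounding lies in $R$, each rounding has $\delta_1=\delta_2$ for exactly one value of $c$.

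Since $N\ne4$, we have $p_c(1)\ge3$ for some $c$, say $c=0$. Then $M_0$ has an entry at least $\frac32$, so $M_0+\delta J$ has at least three positive entries for some sign $\delta$. Take the rounding with $\delta_1=\delta_2=\delta$ for $c=0$. It has $\delta_1=-\delta_2$ for $c=1$.

For each $c$, take a $0/1$ matrix with columns $x,y$ and table $M_c+\delta_1J$. We form a new column $x'$ from $x$ by exchanging a $0$ and a $1$. For $c=0$, use two rows with the same value of $y$; they exist because three entries of the table are positive. For $c=1$, use rows in the two positions where $\delta_1J$ is positive. In both cases $(x',y)$ has the table $M_c+\delta_2J$.

Now apply the copying rule, using $x$ on the part of $A$ between $e_1$ and $e_3$, $x'$ on the rest of $A$, and $y$ on $B$. This realizes the rounded $p_c$, except that the value of the monomial of $e_3$ changes by $\eta^{F_c}_{e_3}$. Stack the two matrices, with $x_b=c$ on the rows made for $c$. By \eqref{opposite}, the result realizes $p$.
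\end{proof}

We now come to the main result of the section.

\begin{theorem}\label{saturated}
If $K$ has no $K_5\setminus e$ minor, then every realizable integer margin $p$ of $K$ of degree $N\ne4$ is realized by an integer table.
\end{theorem}

\begin{proof}
We use induction on $|V(K)|$. The result is trivial for $K_1$ and $K_2$, and holds for $K_3$ by Lemma~\ref{cycle}. If an edge $uv$ is rigid, then substituting $x_u$ or $1-x_u$ for $x_v$ turns $p$ into a realizable integer margin of $K/uv$ of degree $N$. An integer table for it gives one for $p$. So we may assume that no edge is rigid.

Suppose that $K$ has a vertex cut of size at most two. Take $Z$, $K'$ and $K''$ as in the proof of Theorem~\ref{unit}. If $Z$ consists of two nonadjacent vertices $u,v$, choose a table realizing $p$ and let $\lambda$ be its value on $x_ux_v$. By Theorem~\ref{unit}, the values of $x_ux_v$ that make $p$ realizable on $K'$ form an interval with integer ends, and likewise for $K''$. Both intervals contain $\lambda$, so both contain $\lfloor\lambda\rfloor$. Assign this value to $x_ux_v$. In all cases we now have realizable integer margins of degree $N$ on $K'$ and $K''$ that agree on $Z$. Apply induction and glue.

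So $K$ is $3$-connected. Lemma~\ref{round} with $D=\emptyset$ deals with wheels, and again two graphs remain.

\medskip
\emph{The prism.} We seek values for the three hidden monomials that satisfy the inequalities of Lemma~\ref{extend}(a) and are nonnegative on the functions in Lemma~\ref{wheel}. A real solution exists, since $p$ is realizable. By Lemma~\ref{arcs}, we may use unknowns $z_1,\dots,z_4$ so that each inequality involving them has the form $z_j-z_i\ge k$ with $k\in\mathbb Z$. Rounding all $z_i$ down gives an integer solution. Lemma~\ref{round}, with $D=\{rt\}$, now gives a $0/1$ matrix on $V(K)\setminus\{w\}$ that has the required margins and whose table $m$ on $T$ extends to $w$.

If $m$ has an integer extension, we are done. Otherwise its support is a parity class, by Lemma~\ref{extend}(b). The value of $x_t$ splits this class into two pairs of cells, and the cells of each pair differ in both $x_b$ and $x_r$.

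We claim that there are two rows in paired cells with the same value of $x_u$. If not, $x_u$ is constant on each cell and distinguishes the two cells of each pair. Then $x_u$ equals $x_b$, $x_r$ or the complement of one of them on all rows. So $bu$ or $ru$ is rigid, a contradiction.

Exchange the entries $x_r$ of two such rows. They agree on $x_u$ and $x_t$, so all margins of $K-w$ are preserved. By Lemma~\ref{extend}(c), the new table on $T$ has an integer extension to $w$, and we glue.

\medskip
\emph{The graph $K_{3,3}$.} For each cell or segment $X$, let $\beta(X)$ be the maximum of $0$ and the integers $p(\ell\varphi_X)$ arising from $w_1,w_2,w_3$. Some table $m$ on $T$ agrees with $p$ on affine functions and satisfies $m(X)\ge\beta(X)$ for all $X$. We show that $m$ can be chosen integer.

Subtract $\beta(s)$ from each cell $s$. We now need a table on the triangle $T$ with prescribed integer degree and vertex values, and with each of its three edge values in an interval with integer ends. By Lemma~\ref{cycle}, the admissible edge values form a polytope defined by these bounds, the atoms and the $\gamma_F$. Consider a vertex of this polytope that is not integer. As in \eqref{tight}, the tight functions $\gamma_F$ agree up to sign on its fractional coordinates, and no other tight constraint involves those coordinates. So there is just one fractional coordinate, and an integer equation with coefficient $\pm1$ determines it, which is absurd. Hence the vertices are integer, and Lemma~\ref{cycle} gives an integer $m$.

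By Lemma~\ref{extend}(a), $m$ extends to each $w_j$. Call $w_j$ \emph{easy} if there is an integer extension. If all three are easy, we glue. Otherwise the support of $m$ is a parity class. Fix a $0/1$ matrix with the required margins on $T$ and the easy vertices, of which there are at most two.

We claim that two rows in different cells agree on all easy vertices. If not, there are two easy vertices, and their four possible pairs of values correspond bijectively to the four cells. Then an easy $x_{w_j}$ is constant on each cell and equals $1$ on exactly two cells. On a parity class, such a function is some $x_i$ or $1-x_i$. This gives a rigid edge, a contradiction.

Exchange the entries of two such rows in a coordinate of $T$ where they differ. The margins at the easy vertices are preserved. By Lemma~\ref{extend}(c), the new table on $T$ has an integer extension to each of the other $w_j$. Gluing completes the proof.
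\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{holes}]
Theorem~\ref{holes} is the union of Theorems~\ref{existence} and~\ref{saturated}.

A graph with a dominating vertex has the form $\nabla K$. It has a $K_6\setminus e$ minor if and only if $K$ has a $K_5\setminus e$ minor, because deleting any vertex of $K_6\setminus e$ leaves $K_5$ or $K_5\setminus e$. Adding mass at $x=0$ raises the degree of a table and changes no other margin. So, if $K$ has no $K_5\setminus e$ minor, every realizable integer vector $(p_v,p_{uv})$ is realizable in some integer degree $N\ge5$. Theorem~\ref{saturated} and Lemma~\ref{covariance} then give $\nabla K\in\h$. Otherwise, the vector of Theorem~\ref{existence} has no integer realization in any degree, and $\nabla K\notin\h$.
\end{proof}

\begin{remark}
By Lemma~\ref{wagner}, graphs with no $K_5\setminus e$ minor have treewidth at most three. For such graphs, Theorem~\ref{saturated} reduces the existence of an integer table of degree $N\ne4$ to a linear program of polynomial size, with one local table for each bag of a tree-decomposition. Degree $4$ can be handled by dynamic programming. So the existence of sets with prescribed intersection sizes can be decided in polynomial time, even when the sizes are written in binary.
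\end{remark}

\section{Open Problems}

The problem of characterizing all of $\h$, posed in~\cite{GHD}, remains open. Theorem~\ref{infinite} rules out a finite list of forbidden induced minors, but it leaves room for an algorithmic answer.

\begin{problem}
Can membership in $\h$ be decided in polynomial time?
\end{problem}

The graphs $L_n$ have many $2$-vertex cuts. For $4$-connected graphs there may still be finitely many obstructions. By Theorem~\ref{k223}, excluding $K_6\setminus e$ alone is not enough.

\begin{problem}
Determine the $4$-connected graphs in $\h$.
\end{problem}

Finally, a graph $G$ is in $\h$ exactly when its cut polytope has finitely many holes, that is, lattice points of its $N$th dilate that are not sums of $N$ cuts~\cite{LM}. Theorem~\ref{holes} shows that they all have $N=4$ when $G$ has a dominating vertex. For planar graphs, Lee~\cite{Lee} proved that the absence of holes of degree $N$ is equivalent to the case $N$ of Seymour's edge-colouring conjecture.

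\begin{problem}
Is there a graph in $\h$ whose cut polytope has a hole of degree other than $4$?
\end{problem}

\end{document}
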